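\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\Cayley}{Cay}

\newcommand{\CC}{\ensuremath{\mathbb C}}
\newcommand{\QQ}{\ensuremath{\mathbb Q}}
\newcommand{\ZZ}{\ensuremath{\mathbb Z}}
\newcommand{\B}{\ensuremath{\mathcal B}}
\newcommand{\C}{\ensuremath{\mathcal C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Sav}{\widetilde{S}}

\begin{document}

\title{Integral Cayley multigraphs without cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
DeVos, Krakovski, Mohar and Sheikh Ahmady proved that every multiset in the integral cone over the boolean algebra of normal subgroups of a finite group defines an integral Cayley multigraph. They also reproved the converse for abelian groups, due to Bridges and Mena, and characterized the integral Cayley multigraphs over hamiltonian groups. We derive all three results from two short lemmas, one proved by taking a trace and the other by counting walks modulo a prime. The argument does not use Galois theory, the irreducibility of cyclotomic polynomials, or the irreducible representations of any non-abelian group.
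\end{abstract}

\section{Introduction}

Harary and Schwenk \cite{HS} asked for a description of the \emph{integral} graphs, those whose adjacency spectrum consists of integers. Complete answers are known for Cayley graphs over several families of groups. The purpose of this note is to obtain the answers for abelian and hamiltonian groups by one elementary argument.

All groups are finite. Let $S$ be a multiset of elements of a group $G$, and write $\mu_S(g)$ for the multiplicity of $g$. Suppose that $S$ is \emph{inverse-closed}, that is, $\mu_S(g)=\mu_S(g^{-1})$ for all $g$. The \emph{Cayley multigraph} $\Cayley(G,S)$ has vertex set $G$, and the $(g,h)$-entry of its adjacency matrix is $\mu_S(gh^{-1})$. The normal subgroups of $G$ generate a boolean algebra $\B(G)$ of subsets of $G$. Two elements share an atom of $\B(G)$ precisely when they lie in the same normal subgroups. The \emph{integral cone} $\C(G)$ consists of the multisets whose multiplicity is constant on each atom.

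\begin{theorem}[Bridges, Mena \cite{BM}]
\label{thm:abelian}
Let $S$ be an inverse-closed multiset in an abelian group $G$. Then $\Cayley(G,S)$ is integral precisely when $S\in\C(G)$.
\end{theorem}

One of the two implications survives in every group.

\begin{theorem}[DeVos, Krakovski, Mohar, Sheikh Ahmady \cite{DKMS}]
\label{thm:sufficiency}
Let $G$ be any finite group. If $S\in\C(G)$, then $\Cayley(G,S)$ is integral.
\end{theorem}

The same authors found a necessary and sufficient condition for integrality over $Q_8\times A$, where $Q_8$ is the quaternion group and $A$ is abelian. We state it below as Theorem \ref{thm:hamiltonian}.

Theorem \ref{thm:abelian} has been proved several times. So \cite{So} treated cyclic groups, Klotz and Sander \cite{KS} proved sufficiency, and proofs of both directions appear in \cite{AP,DKMS,LHH}. Godsil and Spiga \cite{GS} extended the theorem to unions of conjugacy classes in any group; see also \cite{GLMR}, and Poddar \cite{Po} for multisets. The shortest proof of necessity known to us \cite{AP}, \cite[Section 3]{LHH} inverts the character table and applies an automorphism $\zeta\mapsto\zeta^t$ of a cyclotomic field. Its arithmetic is contained in a quoted theorem, the irreducibility of the cyclotomic polynomials, which supplies that automorphism. The proof of Theorem \ref{thm:hamiltonian} in \cite{DKMS} needs this too, along with the decomposition of the regular representation and the five irreducible representations of $Q_8$.

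We replace these tools by Fermat's little theorem. If $\Cayley(G,S)$ is integral, then $S^p\equiv S \pmod p$ in the group ring for every large prime $p$, and the necessary conditions on multiplicities can be read off from this congruence (Lemma \ref{lem:count}). Sufficiency takes a single trace (Lemma \ref{lem:trace}). For hamiltonian groups it then remains only to square a pure quaternion. Characters of $A$ appear in that last step, since they occur in the statement of the theorem.

The theorems are not new, and both lemmas can also be deduced from the character-theoretic results in \cite{GS,Po}. Our contribution is the proof, whose individual devices have the following sources. Sets of generators were expressed through subgroups in \cite{KS,AP}, and \cite{DKMS} likewise starts from the integrality of subgroups. Taking $p$th powers in a group ring is the method of Schur's multiplier theorem \cite{Schur}, and rotating $p$-tuples is familiar from McKay's proof of Cauchy's theorem \cite{McKay}. The passage from large primes to arbitrary exponents is taken from Landau's proof of cyclotomic irreducibility \cite{Landau}. The annihilating polynomial in Lemma \ref{lem:count} was used for a different purpose by Ahmady, Bell and Mohar \cite{ABM}.

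\section{Power-closed elements}

We identify a multiset $S$ with the element $\sum_g\mu_S(g)g$ of the group ring. The \emph{eigenvalues} of $X=\sum_g x_g\,g\in\QQ G$ are those of left multiplication by $X$ on $\CC G$. This map has matrix $(x_{gh^{-1}})$, which for $X=S$ is the adjacency matrix of $\Cayley(G,S)$. A rational eigenvalue of an integer matrix is an integer, so $\Cayley(G,S)$ is integral if and only if all eigenvalues of $S$ are rational.

Adapting a term from \cite{GS}, we call $X$ \emph{power-closed} if $x_g=x_h$ whenever $\gen g=\gen h$. Recall that $X$ is central in $\QQ G$ when its coefficients are constant on conjugacy classes.

\begin{observation}
\label{obs:cone}
Every member of $\C(G)$ is central and power-closed. If $G$ is abelian, then every power-closed multiset is in $\C(G)$.
\end{observation}

\begin{proof}
Conjugate elements lie in the same normal subgroups, and so do generators of the same cyclic subgroup. If $G$ is abelian and $g,h$ lie in the same normal subgroups, then $h\in\gen g$ and $g\in\gen h$.
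\end{proof}

\begin{lemma}
\label{lem:trace}
If $X\in\QQ G$ is central and power-closed, then its eigenvalues are rational.
\end{lemma}

\begin{proof}
The set of generators of a cyclic subgroup $C$ equals $C$ minus the sets of generators of the proper subgroups of $C$. By induction it is an integer combination of subgroups. Hence $X$ is a rational combination of subgroups.

Let $W$ be the eigenspace of $X$ for an eigenvalue $\theta$. Since $X$ is central, $W$ is invariant under $G$. A subgroup $H$ satisfies $H^2=|H|H$, so its eigenvalues on $W$ lie in $\{0,|H|\}$ and its trace on $W$ is an integer. Therefore $\theta\dim W$, the trace of $X$ on $W$, is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficiency}]
By Observation \ref{obs:cone}, Lemma \ref{lem:trace} applies to $S$.
\end{proof}

\section{The class average}

For a multiset $S$ in an arbitrary group $G$, let
\[
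   \Sav=\frac1{|G|}\sum_{x\in G}xSx^{-1}.
\]
This is the central element obtained by averaging $\mu_S$ over each conjugacy class.

\begin{lemma}
\label{lem:count}
If\/ $\Cayley(G,S)$ is integral, then $\Sav$ is power-closed.
\end{lemma}

\begin{proof}
List the elements of $S$, with repetition, as $s_1,\dots,s_d$, and let $c(g)$ be the number of indices $n$ for which $s_n$ is conjugate to $g$. Let $p$ be any prime larger than $N=\max(2d,|G|)$.

The adjacency matrix is diagonalizable and its eigenvalues are integers in $[-d,d]$, so $S$ is annihilated by the polynomial $\prod_{r=-d}^d(x-r)$. Modulo $p$ this polynomial has distinct roots, and so divides $x^p-x$. Thus
\begin{equation}
\label{eq:fermat}
   S^p\equiv S\pmod p \qquad\text{in }\ZZ G.
\end{equation}
Fix $g\in G$, and sum the coefficients in (\ref{eq:fermat}) over the conjugacy class $K$ of $g^p$. The right side gives $c(g^p)$. The left side counts the sequences $(n_1,\dots,n_p)$ with $s_{n_1}\cdots s_{n_p}\in K$. Rotating a sequence conjugates its product, so the non-constant sequences counted fall into orbits of size $p$. The constant ones number $c(g)$, because taking $p$th powers is a bijection of $G$ that commutes with conjugation. Hence $c(g)\equiv c(g^p)\pmod p$. Both numbers lie in $[0,d]$, so
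\begin{equation}
\label{eq:power}
   c(g)=c(g^p)\qquad\text{for every $g\in G$ and every prime $p>N$.}
\end{equation}

Now suppose that $\gen g=\gen h$ has order $m$, and write $h=g^t$ with $t\ge1$ coprime to $m$. Let $P$ be the product of the primes up to $N$ that do not divide $t$. Each prime up to $N$ divides exactly one of $t$ and $mP$, so $t+mP$ is a product of primes larger than $N$. As $h=g^{t+mP}$, repeated use of (\ref{eq:power}) gives $c(g)=c(h)$. Finally, $g$ and $h$ have the same centralizer, so their conjugacy classes have the same size and their coefficients in $\Sav$ agree.
\end{proof}

\begin{corollary}
\label{cor:split}
$\Cayley(G,S)$ is integral if and only if $\Sav$ is power-closed and all eigenvalues of $S-\Sav$ are rational.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:count} we may assume that $\Sav$ is power-closed. Then $\Sav$ has rational eigenvalues by Lemma \ref{lem:trace}. The matrices of $S$ and $\Sav$ are symmetric and commute, so they have a common eigenbasis, and the claim follows.
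\end{proof}

\section{Abelian groups}
\label{sect:abelian}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Here $\Sav=S$. By Corollary \ref{cor:split}, $\Cayley(G,S)$ is integral if and only if $S$ is power-closed. By Observation \ref{obs:cone}, this means that $S\in\C(G)$.
\end{proof}

Bridges and Mena allowed rational coefficients and did not assume symmetry: for abelian $G$, an element $X\in\QQ G$ has rational eigenvalues if and only if it is power-closed. The same proof gives this. One direction is Lemma \ref{lem:trace}. For the other, choose positive integers $m,n$ such that $S=mX+nG$ is a multiset; its eigenvalues are again rational. The proof of Lemma \ref{lem:count} used symmetry only to know that $S$ is diagonalizable, and this now holds because its matrix commutes with its transpose.

\section{Hamiltonian groups}

A non-abelian group is \emph{hamiltonian} if all of its subgroups are normal. Each such group has the form $Q_8\times A$ with $A$ abelian \cite[Theorem 12.5.4]{Hall}. In this section $G=Q_8\times A$, where $A$ is any abelian group, and we regard both factors as subgroups of $G$.

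To avoid confusion with signs in the group ring, we denote the element $-1$ of $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ by $z$, except in subscripts. An inverse-closed multiset in $G$ can be written uniquely as
\[
   S=\sum_{q\in Q_8}qB_q,
\]
where each $B_q$ is a multiset in $A$. For a character $\lambda:A\to\CC^\times$, extended linearly to $\CC A$, and for $q\in\{i,j,k\}$, put
\[
   \widehat\lambda(B_q)=\lambda(B_q)-\lambda(B_q^{-1})=\lambda(B_q)-\lambda(B_{-q}).
\]
Here $B_q^{-1}$ is the multiset of inverses, which equals $B_{-q}$ because $S$ is inverse-closed.

\begin{theorem}[DeVos, Krakovski, Mohar, Sheikh Ahmady \cite{DKMS}]
\label{thm:hamiltonian}
The multigraph $\Cayley(Q_8\times A,S)$ is integral if and only if
\begin{enumerate}
\item[\rm (i)] $B_1$ and $B_{-1}$ belong to $\C(A)$;
\item[\rm (ii)] $B_q+B_{-q}\in\C(A)$ for each $q\in\{i,j,k\}$; and
\item[\rm (iii)] for each character $\lambda$ of $A$ there is an integer $\alpha_\lambda$ such that
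\[
   \widehat\lambda(B_i)^2+\widehat\lambda(B_j)^2+\widehat\lambda(B_k)^2=-\alpha_\lambda^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We show that the first condition of Corollary \ref{cor:split} amounts to (i) and (ii), and the second to (iii).

For $q\in Q_8$ and $a\in A$, the conjugacy class of $qa$ is $\{qa,q^{-1}a\}$. Hence
\[
   \Sav=\frac12\sum_{q\in Q_8}q\,(B_q+B_{q^{-1}}).
\]
By Observation \ref{obs:cone}, (i) and (ii) say that every $B_q+B_{q^{-1}}$ is power-closed. In that case so is $\Sav$, since $\gen{qa}=\gen{q'b}$ implies $q'=q^{\pm1}$ and $\gen a=\gen b$. Conversely, suppose that $\Sav$ is power-closed and that $\gen a=\gen b\le A$ has order $m$. Write $b=a^t$ with $t$ coprime to $m$. Adding $m$ if necessary, we may take $t$ odd. Then $(qa)^t=q^{\pm1}b$ generates $\gen{qa}$ and is conjugate to $qb$. So $qa$ and $qb$ have the same coefficient in $\Sav$, which gives (i) and (ii).

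Next, put $D_q=B_q-B_{-q}$ and $\Delta=D_i^2+D_j^2+D_k^2\in\ZZ A$, and let $e=(1-z)/2$. Since $q^{-1}=zq$ for $q\in\{i,j,k\}$, we have
\[
   S-\Sav=e\,(iD_i+jD_j+kD_k).
\]
Now $e$ is a central idempotent with $ez=-e$, so $ei$, $ej$ and $ek$ anticommute and each has square $-e$. The $D_q$ are central, and therefore
\[
   (S-\Sav)^2=-e\Delta .
\]
The eigenvalues of $e$ on $\CC Q_8$ are $0$ and $1$. Those of $\Delta$ on $\CC A$ are the numbers $\lambda(\Delta)$, the vectors $\sum_a\lambda(a^{-1})a$ forming an eigenbasis. So the eigenvalues of $(S-\Sav)^2$ on $\CC G=\CC Q_8\otimes\CC A$ are $0$ and the numbers $-\lambda(\Delta)$. Consequently $S-\Sav$ has rational eigenvalues if and only if every $-\lambda(\Delta)$ is the square of a rational number. A rational $\lambda(\Delta)$ is an integer, being an eigenvalue of an integer matrix, so this condition is exactly (iii).
\end{proof}

\section{Some special cases}

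We close with two illustrations, neither of which is needed for the proofs above.

\subsection{Cyclic groups}

The irreducibility theorem quoted in the earlier proofs is now a consequence of Section \ref{sect:abelian}. Let $\zeta$ be a primitive $n$th root of unity, with minimal polynomial $f$ over $\QQ$. By the Chinese remainder theorem, some $u\in\QQ[x]$ equals $1$ at the roots of $f$ and $0$ at the other $n$th roots of unity. If $g$ generates a cyclic group of order $n$, then the eigenvalues of $u(g)$ lie in $\{0,1\}$, so $u(g)$ is power-closed. Thus $u(g^t)=u(g)$ for every $t$ coprime to $n$. Sending $g$ to $\zeta$ gives $u(\zeta^t)=1$, so every primitive $n$th root of unity is a root of $f$.

\subsection{$Q_8\times C_3$}

The following example is from \cite{DKMS}. Let $a$ generate $C_3$ and take $S=\sum_{q\in\{i,j,k\}}(qa+q^{-1}a^{-1})$. Then $B_1$ and $B_{-1}$ are empty, $B_q+B_{-q}=a+a^2$ for $q\in\{i,j,k\}$, and $\Delta=3(a+a^2-2)$ has eigenvalues $0$ and $-9$. Hence $\Cayley(Q_8\times C_3,S)$ is integral. Since $S$ is not central, the converse of Theorem \ref{thm:sufficiency} fails for this group.

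\end{document}
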